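\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\bD}{\overline D}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tp}{\tilde\psi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\title{Vortices on the Noncommutative Plane\\ and the Hanany--Tong Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all finite-energy solutions of the vortex equations of the $U(N)$ Higgs model with $N+M$ flavors on the Moyal plane, for every value of the noncommutativity parameter $\theta$. The solutions are obtained by convex minimization and are classified by the K\"ahler quotient predicted by Hanany and Tong, including its transition at $\theta e^2v^2=-1$. In the Abelian Higgs model, vortices with arbitrarily prescribed positions exist if and only if $\theta e^2v^2\ge-1$, and they are unique. Beyond this threshold the fluxons are the absolute energy minimizers. We also show that every finite-energy solution of the Abelian second-order equations is a vortex or an antivortex with finitely many fluxons added if $|\theta|e^2v^2\le1$, and that this range is sharp.
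\end{abstract}

\section{Introduction}

At critical coupling, the static Abelian Higgs model on the plane has the energy density
\begin{equation}\label{1.1}
\frac1{2e^2}F_{12}^2+|D_1\phi|^2+|D_2\phi|^2+\frac{e^2}2(v^2-|\phi|^2)^2,
\end{equation}
where $F_{12}$ is the magnetic field, $D_1\phi$ and $D_2\phi$ are the covariant derivatives of the Higgs field, and $e,v>0$. Its vortices solve the Bogomol'nyi equations
\begin{equation}\label{1.2}
D_1\phi+iD_2\phi=0,\qquad F_{12}=e^2(v^2-|\phi|^2).
\end{equation}
Two theorems of Taubes \cite{T1,T2} describe this model completely. The first says that any $k$ points of the plane are the zeros of exactly one finite-energy solution of (\ref{1.2}), up to gauge transformations. The second says that every finite-energy critical point of the energy solves (\ref{1.2}) or its mirror image.

In string theory and in the quantum Hall effect one meets gauge theories on the Moyal plane, whose coordinates obey $[x_1,x_2]=i\theta$; see \cite{DN}. The fields are then operators on a Fock space, and (\ref{1.2}) becomes a nonlinear system for infinite matrices. Jatkar, Mandal, and Wadia \cite{JMW} studied this system by expansions for small and large $\theta$, and Lozano, Moreno, and Schaposnik \cite{LMS} computed its radial solutions numerically. Polychronakos \cite{P} and Bak \cite{B} found explicit solutions of the second-order equations, called fluxons, which have no commutative counterpart; see also \cite{HKL}. Bak, Lee, and Park \cite{BLP} discovered a critical value, which is $\theta e^2v^2=-1$ in our convention. They obtained radial vortices for $-1\le\theta e^2v^2<0$ by shooting. For $\theta e^2v^2<-1$, they excluded vortices within their ansatz and in perturbation theory, and they showed that the fluxons are linearly stable. For vortices at arbitrary positions, the constructions known to us away from the critical value are formal power series, in $1/\theta$ by Tong \cite{Tong} and in $\theta$ by Maeda and Sako \cite{MS}.

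A precise prediction for the general case was made by Hanany and Tong \cite[\S6]{HT}. From a brane construction they argued that, for the gauge group $U(N)$ with $N+M$ flavors, the moduli space of $k$ vortices on the Moyal plane should be
\begin{equation}\label{HT}
\mathcal M_k(r)=\big\{(T,\psi,\tp)\ \big|\ [T^*,T]+\psi^*\psi-\tp\tp^*=r\big\}\big/U(k),\qquad r=1+\theta e^2v^2.
\end{equation}
Here $T$, $\psi$, $\tp$ are complex matrices of sizes $k\times k$, $N\times k$, $k\times M$, and a positive factor has been scaled out of $r$. As $r$ passes through zero, this space disappears if $M=0$. If $M>0$, it turns into the moduli space of the theory with $N$ and $M$ exchanged. Tong \cite[\S3.5.1]{TASI} pointed out that this transition had not been confirmed from the field equations, and we know of no later confirmation. The two quotients also occur on the ordinary plane, but for two different theories \cite{Eto}.

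In this paper we prove the prediction (\ref{HT}) for all $N$, $M$, $k$, and $\theta\ne0$. No symmetry or smallness is assumed. We also obtain noncommutative versions of both theorems of Taubes, each in its sharp range of $\theta$. The results are stated in \S2, and the operator calculus is set up in \S3. In \S4 we reduce the first vortex equation to matrix data, and in \S5 we solve the second by minimizing an operator version of Donaldson's functional \cite{Do}. The functional is built from $e^t-1-t$, and, as in the direct minimization for commutative vortices in \cite{LTY}, the two signs of the unknown must be handled separately. Here each sign can destroy coercivity, and each is controlled by its own algebraic condition. We detect this with a normalized limit of the kind used by Uhlenbeck--Yau \cite{UY} and Simpson \cite{Si}. In \S6 we prove the operator bounds and the quantization of flux. The degenerate case $r=0$ and the fluxons are treated in \S7, and the second-order equations in \S8.

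\section{The operator equations and main theorems}

Let $\F$ be the Fock space of entire functions, with the orthonormal basis $e_j=z^j/\sqrt{j!}$. Multiplication by $z$ and its adjoint $\pa=d/dz$ have the same domain $\cD$, which is compactly embedded in $\F$. We keep these symbols on $\F^n=\F\otimes\C^n$. We write $\Sp_p$ for the Schatten classes and $\|\cdot\|_p$ for their norms. A \emph{finite matrix} is an operator with finitely many nonzero entries in the standard basis.

Put
\[
\gamma=|\theta|e^2v^2>0,\qquad \ep=-\operatorname{sgn}\theta,\qquad r=1-\ep\gamma .
\]
The coordinate $(x_1+ix_2)/\sqrt{2|\theta|}$ is represented by $y=z$ if $\ep=1$ and by $y=\pa$ if $\ep=-1$. Thus $[y^*,y]=\ep$.

Fix $N\ge1$ and $M\ge0$. A \emph{configuration} is a pair $(Y,\phi)$, where $Y=y+A$, the gauge field $A$ is a bounded operator on $\F^N$, and $\phi:\F^{N+M}\to\F^N$ is bounded. Set
\[
B=\ep-[Y^*,Y],\qquad W=1-\phi\phi^*,\qquad D\phi=Y\phi-\phi y,\qquad \bD\phi=Y^*\phi-\phi y^*,
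\]
understood as sesquilinear forms on $\cD$. The configuration has \emph{finite energy} if all four forms are given by operators in $\Sp_2$. In units of $2\pi v^2$ the energy is
\begin{equation}\label{E}
E=\frac1{2\gamma}\|B\|_2^2+\|D\phi\|_2^2+\|\bD\phi\|_2^2+\frac\gamma2\|W\|_2^2,
\end{equation}
and the vortex equations are (cf.\ \cite{BLP,Tong})
\begin{equation}\label{V}
Y\phi=\phi y,\qquad \ep-[Y^*,Y]=\gamma(1-\phi\phi^*).
\end{equation}
A \emph{vortex} is a finite-energy solution of (\ref{V}). Two configurations are \emph{gauge equivalent} if $Y'=UYU^{-1}$ and $\phi'=U\phi$ for a unitary $U$.

Write $\phi=(\phi_1,\phi_2)$ according to $\F^{N+M}=\F^N\oplus\F^M$. Compact operators play the role of functions vanishing at infinity. The vacuum at infinity is therefore fixed by the boundary condition
\begin{equation}\label{bc}
\phi_2\ \text{is compact}.
\end{equation}
Let $\mathcal V_k$ be the set of gauge equivalence classes of vortices satisfying (\ref{bc}) with $E=k$. We give it the quotient of the operator norm topology on $(A,\phi)$.

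We next describe the matrix data. A \emph{triple of size $k$} consists of linear maps $T:\C^k\to\C^k$, $\psi:\C^k\to\C^N$, and $\tp:\C^M\to\C^k$. Two triples are \emph{equivalent} if they differ by a change of basis in $\C^k$. A triple is \emph{observable} if $\ker\psi$ contains no eigenvector of $T$, and \emph{controllable} if the ranges of the maps $T^j\tp$ span $\C^k$. We call it \emph{admissible} in the following cases:
\begin{itemize}
\item $r>0$, and the triple is observable;
\item $r<0$, and the triple is controllable;
\item $r=0$, and the triple is equivalent to the direct sum of an observable and controllable triple and a triple $(T_0,0,0)$ with $T_0$ diagonal.
\end{itemize}
By King's theorem for quivers \cite{K}, an equivalence class contains a solution of the matrix equation in (\ref{HT}) exactly when it is admissible, and these solutions then form one $U(k)$-orbit. So $\mathcal M_k(r)$ is the set of equivalence classes of admissible triples of size $k$. For $r\ne0$ it carries the quotient topology, and it is a complex manifold of dimension $k(N+M)$ unless it is empty.

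Our main result is the following.

\begin{theorem}\label{th1}
Let $N\ge1$, $M\ge0$, and $\theta\ne0$ be arbitrary. Then

(i) every vortex satisfies (\ref{bc}) after $\phi$ is multiplied on the right by a constant matrix in $U(N+M)$;

(ii) every vortex satisfies $0\le\phi\phi^*\le1$ and, for some integer $k\ge0$,
\begin{equation}\label{quant}
E=\Tr B=\gamma\|1-\phi\phi^*\|_1=k;
\end{equation}

(iii) the construction of \S4 gives a bijection $\mathcal V_k\to\mathcal M_k(r)$, which is a homeomorphism when $r\ne0$.
\end{theorem}

For example, let $k=1$ and $M\ge1$. Then $\mathcal V_1$ is the product of $\C$ with the total space of $\mathcal O(-1)^{\oplus M}\to\mathbb{CP}^{N-1}$ when $r>0$, and with that of $\mathcal O(-1)^{\oplus N}\to\mathbb{CP}^{M-1}$ when $r<0$. This is the predicted transition.

Let $S_m$ be the isometry of $\F^N$ which sends $e_j$ to $e_{j+m}$ in the first component and fixes the other components. It identifies $\C^m\oplus\F^N$ with $\F^N$, and its commutators with $z$ and $\pa$ are bounded. For $\ep=1$ and $p_1,\dots,p_m\in\C$, we say that the configuration
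\[
\big(\operatorname{diag}(p_1,\dots,p_m)\oplus Y,\ 0\oplus\phi\big)
\]
is obtained from $(Y,\phi)$ by \emph{adding $m$ fluxons}.

When $M=0$, we define the \emph{positions} of a vortex to be the eigenvalues, with multiplicity, of the map induced by $Y$ on $\operatorname{coker}\phi$ if $\ep=1$, and of $y$ on $\ker\phi$ if $\ep=-1$. They replace the zeros of the Higgs field.

\begin{theorem}\label{th2}
Let $M=0$ and $k\ge1$. Then

(i) a vortex of energy $k$ exists if and only if $\theta e^2v^2\ge-1$;

(ii) if $N=1$ and $\theta e^2v^2\ge-1$, any points $p_1,\dots,p_k\in\C$, not necessarily distinct, are the positions of exactly one vortex up to gauge equivalence;

(iii) if $\theta e^2v^2<-1$, the Higgs field of every finite-energy configuration is Fredholm, and $\ind\phi=-k$ implies
\begin{equation}\label{flux}
E\ge\frac k2\Big(\gamma+\frac1\gamma\Big).
\end{equation}
Up to gauge equivalence, equality holds exactly for the vacuum $(z,1)$ with $k$ fluxons added.
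\end{theorem}

A \emph{critical point} is a finite-energy configuration at which $E$ is stationary under the addition of finite matrices to $A$ and $\phi$. The substitution $(\ep,Y)\mapsto(-\ep,Y^*)$ preserves $E$, so for critical points we may take $\ep=1$. The vortices for $\ep=-1$ then become the \emph{antivortices}, which solve
\begin{equation}\label{AV}
\bD\phi=0,\qquad B=-\gamma W.
\end{equation}

\begin{theorem}\label{th3}
Let $\ep=1$.

(i) If $\gamma\le1$, every critical point has an orthogonal decomposition $\F^N=\cH_0\oplus\cH_+\oplus\cH_-$ reducing $Y$ and $W$, with the following properties. The space $\cH_0$ is finite dimensional, and on it $\phi^*=0$ and $Y$ is normal. The components of $(Y,\phi)$ in $\cH_+$ and $\cH_-$ solve (\ref{V}) and (\ref{AV}), respectively.

(ii) If $\gamma\le1$ and $N=1$, every critical point is gauge equivalent to a vortex or an antivortex with finitely many fluxons added.

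(iii) For every $\gamma>1$, the conclusion of (ii) fails for $N=1$, $M=0$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} makes no assertion about metrics. Already on the ordinary plane, the quotient metric differs from the metric governing vortex dynamics \cite{HT}.
\end{remark}

\section{Proof of Theorem 2.1: operator calculus}

We regard the source of $\phi$ as carrying the operator $y$ and its target as carrying $Y$. If $X$ is a bounded operator from a space carrying $Y_1$ to one carrying $Y_2$, we define the forms
\[
DX=Y_2X-XY_1,\qquad \bD X=Y_2^*X-XY_1^*.
\]
Then $(DX)^*=-\bD(X^*)$. If either form is bounded, then $X\cD\subset\cD$, because $Y_2$ and $Y_2^*$ are closed with domain $\cD$. Hence the Leibniz rule holds for $D$ on operators with bounded $DX$, and likewise for $\bD$.

Let $\cA$ be the class of bounded operators with $DX,\bD X\in\Sp_2$, and let $H^1=\cA\cap\Sp_2$, with the Hilbert norm $(\|X\|_2^2+\|DX\|_2^2+\|\bD X\|_2^2)^{1/2}$. Up to equivalence of norms, $H^1$ does not depend on $A$. Call $X$ \emph{elementary} if it has finite rank and the ranges of $X$ and $X^*$ lie in $\cD$. These are exactly the finite-rank members of $\cA$. We shall use four facts.

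(a) Define $\chi_ne_j=(1-j/n)_+e_j$. Then $\chi_n\to1$ strongly. The commutators $[y,\chi_n]$ and $[y^*,\chi_n]$ have norm $n^{-1/2}$ and are bounded in $\Sp_2$, so they tend to zero weakly in $\Sp_2$. It follows that $\chi_nX\chi_n\to X$ in $H^1$ for $X\in H^1$, so finite matrices are dense in $H^1$. It also follows, from $\Tr(\chi_n[y,X])=-\Tr([y,\chi_n]X)$, that
\begin{equation}\label{trace0}
\Tr DX=0\quad\text{if }X,DX\in\Sp_1,
\end{equation}
and similarly for $\bD$.

(b) If $X\in\cA$ is invertible, then $X^{-1}\in\cA$. To see this, use $X^{-1}=c\sum_n(1-cX^*X)^nX^*$ for small $c>0$ and the bound $\|D(Z^n)\|_2\le n\|Z\|^{n-1}\|DZ\|_2$. So $\cA$ is closed under the holomorphic functional calculus. In particular, if $s=s^*\in H^1$, the projection onto any eigenspace of $s$ with nonzero eigenvalue is elementary.

(c) If $X_n\to X$ weakly in $H^1$, then $X_n\to X$ strongly. Indeed, for $\xi\in\cD$ the vectors $X_n\xi$ converge weakly and are bounded in $\cD$.

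(d) Suppose $B\in\Sp_2$ and $Y'=Y+a$ with $a\in\Sp_2$. Then $B'=B-\bD a+D(a^*)-[a^*,a]$, so for a finite matrix $X$,
\begin{equation}\label{Ba}
\Tr(B'X)=\Tr(BX)+\Tr\big(a\,\bD X-a^*DX-[a^*,a]X\big).
\end{equation}
The right side is continuous in $(a,X)\in\Sp_2\times H^1$. We use it to define the left side for $X\in H^1$. This agrees with the ordinary trace if $B'\in\Sp_2$.

\begin{lemma}\label{index}
Let $\Pi\in\cA$ be an orthogonal projection on a space $\F^n$ carrying $Y$, with $B$ compact. Then $Y_\Pi=\Pi Y:\Pi\cD\to\ran\Pi$ is Fredholm, its index is unchanged by bounded perturbations, and $\ind Y_\Pi+\ind Y_{1-\Pi}=-\ep n$. If $\Pi$ has infinite rank, then $\ep\ind Y_\Pi<0$.
\end{lemma}

\begin{proof}
The operator $y:\cD\to\F^n$ has index $-\ep n$, and bounded operators are compact as maps from $\cD$. Since $Y_\Pi\oplus Y_{1-\Pi}-Y\in\Sp_2$, the first assertions follow.

For the last one we may assume $\ep=1$, by passing to adjoints. As forms on $\Pi\cD$, we have $Y_\Pi^*Y_\Pi=Y_\Pi Y_\Pi^*+1-K$ with $K$ compact. Let $\lambda_j$ and $\lambda_j'$ be the eigenvalues of $Y_\Pi^*Y_\Pi$ and $Y_\Pi Y_\Pi^*$ in increasing order. Ky Fan's minimum principle gives
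\[
\sum_{j\le l}\lambda_j\ge\sum_{j\le l}\lambda_j'+l-o(l),\qquad l\to\infty .
\]
The nonzero eigenvalues of the two operators coincide. So $\ind Y_\Pi\ge0$ would imply $\lambda_j\le\lambda_j'$ for all $j$, which is impossible.
\end{proof}

\begin{lemma}\label{polar}
Let $X\in\cA$ map $\F^n$, carrying $y$, to $\F^N$, carrying $Y$. Assume that $B$ and $1-XX^*$ are compact. Let $P$ and $\Pi$ be the projections onto $\ker X^*$ and $\ker X$. Then $P$ is elementary, and the operators
\[
X^+=X^*(XX^*+P)^{-1},\qquad S=(XX^*+P)^{-1/2}X,\qquad \Pi
\]
belong to $\cA$. They satisfy $XX^+=SS^*=1-P$ and $X^+X=S^*S=1-\Pi$. Moreover, $\ind y_{1-\Pi}=-\ep N$. If $n=N$, then $\Pi$ is elementary and $X$ is Fredholm.
\end{lemma}

\begin{proof}
Zero is at most an isolated eigenvalue of $XX^*$, of finite multiplicity. So the first statements follow from (b). The difference $Sy_{1-\Pi}S^*-Y_{1-P}$ is bounded, which gives the index. If $n=N$, then $\ind y_\Pi=0$, and $\Pi$ has finite rank by Lemma \ref{index}.
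\end{proof}

\section{Proof of Theorem 2.1: reduction to matrix data}

A \emph{holomorphic pair} is a finite-energy configuration with $D\phi=0$. Two such pairs are \emph{similar} if there is a bounded invertible $g$ with $g\cD=\cD$, $Y'g=gY$, and $\phi'=g\phi$. In this section we classify holomorphic pairs up to similarity. We start with their behavior at infinity, which gives part (i) of Theorem \ref{th1}.

\begin{lemma}\label{infinity}
For every holomorphic pair there is a constant orthogonal projection $\Pi_\infty$ of rank $M$ on $\C^{N+M}$ such that $\phi\Pi_\infty$ is compact.
\end{lemma}

\begin{proof}
Let $\Pi\in\cA$ be the projection onto $\ker\phi$. From $D\phi=0$ we get $(1-\Pi)y\Pi=0$. Put $(Q,m)=(\Pi,M)$ if $\ep=1$ and $(Q,m)=(1-\Pi,N)$ if $\ep=-1$. Then $(1-Q)zQ=0$, the operator $C=(1-Q)\pa Q$ is in $\Sp_2$, and $\ind z_Q=-m$ by Lemmas \ref{index} and \ref{polar}. It suffices to find a constant projection $Q_\infty$ of rank $m$ with $Q-Q_\infty$ compact.

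For $w\in\C$ the operator $z_Q-w$ is injective, so $\mathcal E_w=\ker(z_Q-w)^*$ has dimension $m$. Each $\xi\in\mathcal E_w$ satisfies $(\pa-\bar w)\xi=C\xi$. Pairing this with a fixed vector in $\cD$ shows that unit vectors in $\mathcal E_w$ tend weakly to zero as $w\to\infty$. Hence $\|C|_{\mathcal E_w}\|\to0$.

Let $K_w=e^{\bar wz-|w|^2/2}$. The operator $(z-w)(\pa-\bar w)$ has spectrum $\{0,1,2,\dots\}$ and kernel $K_w\C^{N+M}$. Therefore
\begin{equation}\label{coh}
\big\|\xi-K_w\,e^{-|w|^2/2}\xi(w)\big\|\le\|C\xi\|=o(1)\|\xi\|,\qquad \xi\in\mathcal E_w .
\end{equation}
Since $\ran Q=\mathcal E_w\oplus(z-w)Q\cD$, the space
\[
\Lambda(w)=\{\xi(w)\mid\xi\in\ran Q\}=\{\xi(w)\mid\xi\in\mathcal E_w\}
\]
has dimension $m$ for large $|w|$. A basis of $\mathcal E_{w_0}$ gives a holomorphic frame of $\Lambda$ near $w_0$. So $\Lambda$ is a holomorphic map into the Grassmannian near infinity.

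If $c\perp\Lambda(w)$, then $Q(K_wc)=0$, and for $\xi\in\mathcal E_w$ we obtain
\[
e^{-|w|^2/2}\la\xi'(w),c\ra=\la\pa\xi,K_wc\ra=\la\xi,C^*(K_wc)\ra .
\]
With (\ref{coh}), this bounds $|d\Lambda(w)|^2$ by a constant times $\sum_i\|C^*(K_wc_i)\|^2$, where $(c_i)$ is an orthonormal basis of $\C^{N+M}$. The integral of this sum over $\C$ is $\pi\|C\|_2^2$. A holomorphic map of finite energy from a punctured disk to a compact K\"ahler manifold extends across the puncture \cite[Theorem 4.1.2]{McS}. So $\Lambda(\infty)$ exists. Let $Q_\infty$ be the projection onto it.

Put $X=Q-Q_\infty$. By (\ref{coh}) and the identity $Q(K_wc)=0$ for $c\perp\Lambda(w)$, the Berezin symbol $\tilde X(w)=(\la XK_wc_j,K_wc_i\ra)_{ij}$ tends to zero at infinity. So the Toeplitz operator with symbol $\tilde X$ is compact. This Toeplitz operator equals
\[
\frac1\pi\int_\C e^{-|w|^2}U_wXU_w^*\,d^2w,\qquad U_w=e^{\bar wz-w\pa},
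\]
since the two have the same Berezin symbol (cf.\ \cite{BC}). It differs from $X$ by an element of $\Sp_2$, because $\|U_wXU_w^*-X\|_2\le|w|(\|[z,X]\|_2+\|[\pa,X]\|_2)$. Hence $X$ is compact.
\end{proof}

Let $Lu=(u-u(0))/z$ and $P_0u=u(0)$. Then $Le_j=j^{-1/2}e_{j-1}$ for $j\ge1$. So $L\in\Sp_4$ and $\ran L\subset\cD$, and for $l\ge1$,
\begin{equation}\label{L}
\|L^l\|=(l!)^{-1/2},\qquad [z,L^l]=-P_0L^{l-1},\qquad[\pa,L^l]=-lL^{l+1}.
\end{equation}

\begin{lemma}\label{div}
(i) Let $T$ be an endomorphism of a finite-dimensional space $V$, and let $\beta:V\to\F^n$ be linear. There is a unique linear $\zeta:V\to\cD$ such that $\beta+z\zeta-\zeta T$ takes values in the constant functions.

(ii) A compact operator $X:\F^m\to\F^n$ with $[z,X]=0$ or $[\pa,X]=0$ is zero.
\end{lemma}

\begin{proof}
The condition in (i) is equivalent to $\zeta=L\zeta T-L\beta$. By (\ref{L}), its only solution is $\zeta=-\sum_{l\ge0}L^{l+1}\beta T^l$. In (ii) we may assume $[z,X]=0$, by taking adjoints. Since $\|z^ju\|^2\ge j!\|u\|^2$, we have $\|X(e_jc)\|\ge\|Xc\|$ for each constant $c$. Compactness forces $Xc=0$. So $X$ vanishes on polynomials.
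\end{proof}

We now attach a holomorphic pair, called its \emph{model}, to a triple. Let $J=L$ if $\ep=1$ and $J=L^*$ if $\ep=-1$, and set
\begin{equation}\label{G}
G=\sum_{l\ge0}\psi T^l\tp\,J^{l+1}:\F^M\to\F^N .
\end{equation}
By (\ref{L}), we have $G\in\Sp_4$ and $[z,G],[\pa,G]\in\Sp_2$.

\medskip
\emph{Case $\ep=1$.} On $\C^k\oplus\F^N$, identified with $\F^N$ through $S=S_k$, define
\begin{equation}\label{m+}
Y(x,u)=(Tx,\ \psi x+zu),\qquad\phi_1u=(0,u),\qquad\phi_2f=(\rho f,Gf),
\end{equation}
where $\rho=\sum_{l\ge0}T^l\tp P_0L^l$. Since $\rho z=T\rho$ and $Gz-zG=\psi\rho$, we have $D\phi=0$. The operators $Y-SyS^*$ and $\phi-S(1,G)$ are elementary. So the energy is finite and (\ref{bc}) holds.

If $(x,u)$ is an eigenvector of $Y$ with eigenvalue $\lambda$, then $(z-\lambda)u=-\psi x$, so $u=0$ and $\psi x=0$. Also, $\ran\phi=\big(\sum_j\ran T^j\tp\big)\oplus\F^N$. Thus
\begin{equation}\label{oc}
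\begin{aligned}
Y\text{ has no eigenvector}&\iff\text{the triple is observable},\\
\phi\text{ is onto}&\iff\text{the triple is controllable}.
\end{aligned}
\end{equation}

\emph{Case $\ep=-1$.} Here $r>0$, and we use only observable triples. The space $V=\{\psi e^{zT}x\mid x\in\C^k\}\subset\cD$ is $\pa$-invariant and has dimension $k$. Choose a unitary $U$ with $U-1$ elementary and $UV=\ker S_k^*$. Then $S=S_k^*U$ is a coisometry with kernel $V$. Define
\begin{equation}\label{m-}
Y=S\pa S^*,\qquad\phi=S(1,G).
\end{equation}
We have $YS=S\pa$, and (\ref{L}) gives $[\pa,G]f=\psi e^{zT}\tp f(0)\in V$. Hence $D\phi=0$. The operators $B$ and $\bD S$ have finite rank, and $W=-SGG^*S^*$. So the energy is finite, (\ref{bc}) holds, and $\phi$ is onto.

\begin{lemma}\label{normal}
Let $(Y,\phi)$ be a holomorphic pair satisfying (\ref{bc}). If $\ep=-1$, assume also that $\phi$ is onto. Then $(Y,\phi)$ is similar to a model. Two models are similar if and only if their triples are equivalent.
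\end{lemma}

\begin{proof}
Equivalent triples clearly have similar models. Since $1-\phi_1\phi_1^*$ is compact, Lemma \ref{polar} applies to $\phi_1$. So $\ker\phi_1$ and $\ker\phi_1^*$ are finite-dimensional subspaces of $\cD$. They are invariant under $y$ and $Y^*$, respectively.

\emph{Case $\ep=1$.} As $z$ has no eigenvector, $\phi_1$ is injective. Let $V=\ker\phi_1^*$. The map $(x,u)\mapsto x+\phi_1u$ is an isomorphism $V\oplus\F^N\to\F^N$, and it matches the domains because $\phi_1^+\in\cA$. It turns $Y$ into $(x,u)\mapsto(Tx,\beta x+zu)$ for some $T$ and $\beta$. The further substitution $(x,u)\mapsto(x,u+\zeta x)$ replaces $\beta$ by $\beta+z\zeta-\zeta T$. By Lemma \ref{div}(i), we may make this a constant map $\psi$.

Let $\tp c$ be the $V$-component of $\phi_2c$ for $c\in\C^M$. Since $Y\phi_2=\phi_2z$, the $V$-component of $\phi_2$ is $\rho$. The other component differs from $G$ by a compact operator commuting with $z$, so it equals $G$. We have arrived at (\ref{m+}).

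A similarity between two models fixes $0\oplus\F^N$ pointwise. So it has the form $(x,u)\mapsto(g_0x,u+\zeta x)$ with $g_0$ invertible, and
\[
g_0T=T'g_0,\qquad g_0\tp=\tp',\qquad z\zeta-\zeta T=\psi-\psi'g_0 .
\]
The uniqueness in Lemma \ref{div}(i) gives $\zeta=0$. Hence the triples are equivalent.

\emph{Case $\ep=-1$.} The injective operator $\phi^*$ satisfies $\phi^*Y^*=z\phi^*$. So $Y^*$ has no eigenvector, and $\phi_1$ is onto. Let $V=\ker\phi_1$, $T=\pa|_V$, and $\psi u=u(0)$. Every $u\in V$ is the function $\psi e^{zT}u$, so these data are observable. With $S$ as in (\ref{m-}), the operator $\phi_1S^*$ has the inverse $S\phi_1^+$. It is a similarity from $(S\pa S^*,S(1,X))$ to $(Y,\phi)$, where $X=\phi_1^+\phi_2\in\cA$ is compact.

The bounded operator $\beta=[\pa,X]$ has range in $V$. Apply Lemma \ref{div}(i) to $T^*$ and $\beta^*:V\to\F^M$, and take adjoints. We obtain $\zeta^*:\F^M\to V$ and $\tp:\C^M\to V$ with $[\pa,X-\zeta^*]=\tp P_0$. The operator $G$ of this triple has the same commutator with $\pa$. So $X-\zeta^*=G$ by Lemma \ref{div}(ii), and $SX=SG$.

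Two similar models have the same space $V=\ker\phi_1$, so we may assume that they have the same $T$ and $\psi$. Then $G-G'$ has range in $V$, and $[\pa,G-G']=(\tp-\tp')P_0$. The uniqueness in Lemma \ref{div}(i), applied to $(G-G')^*$, gives $G=G'$ and $\tp=\tp'$.
\end{proof}

\section{Proof of Theorem 2.1: existence and uniqueness}

Let $(Y,\phi)$ be a holomorphic pair. The remaining equation is $\mu=0$, where
\[
\mu=B-\gamma W=[Y,Y^*]+\gamma\phi\phi^*+\kappa,\qquad\kappa=\ep-\gamma=\ep r .
\]
Call the pair \emph{stable} if $Y$ has no eigenvector in case $\kappa\ge0$, and $\phi$ is onto in case $\kappa\le0$. Both conditions are required when $\kappa=0$.

\begin{lemma}\label{nec}
If $r\ne0$, every vortex is stable.
\end{lemma}

\begin{proof}
For a vortex and an elementary projection $P$, we have
\begin{equation}\label{slope}
0=\Tr(P\mu)=\kappa\rank P+\|(1-P)Y^*P\|_2^2-\|(1-P)YP\|_2^2+\gamma\|\phi^*P\|_2^2 .
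\end{equation}
If $\kappa>0$, this excludes the projection onto an eigenvector of $Y$. If $\kappa<0$, apply it to the $Y^*$-invariant space $\ker\phi^*$ to see that this space is zero. Since $\phi$ has closed range, it is onto.
\end{proof}

For the converse, let $H^1_{\rm sa}$ be the self-adjoint part of $H^1$ on $\F^N$. For $s\in H^1_{\rm sa}$ and $g=e^{s/2}$, put
\[
(Y_s,\phi_s)=(gYg^{-1},g\phi)=\big(Y-(Dg)g^{-1},\,g\phi\big).
\]
Then $Y_s-Y\in\Sp_2$ and $Y_s\phi_s=\phi_sy$. The operators $1-\phi_s\phi_s^*$ and $Y_s^*\phi_s-\phi_sy^*$ are in $\Sp_2$. The corresponding form $\mu_s$ is a continuous functional on $H^1$ by (\ref{Ba}). If $\mu_s=0$, then $(Y_s,\phi_s)$ has finite energy and is a vortex.

Consider the smooth functional on $H^1_{\rm sa}$ given by
\begin{equation}\label{I}
I(s)=\Tr(\mu s)+\int_0^1(1-t)\Big(\big\|e^{ts/2}(Ds)e^{-ts/2}\big\|_2^2+\gamma\big\|se^{ts/2}\phi\big\|_2^2\Big)\,dt .
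\end{equation}
The expression in large parentheses is $\frac{d^2}{dt^2}I(ts)$. So $I$ is convex on each line through the origin.

Let $(f_i)$ be an orthonormal eigenbasis of $s$, with eigenvalues $s_i$. If $s_i\ne s_j$, one of $f_i,f_j$ lies in $\cD$. So the matrix element $Y_{ij}$ is defined, as $\la Yf_j,f_i\ra$ or as $\la f_j,Y^*f_i\ra$, and $(Ds)_{ij}=(s_j-s_i)Y_{ij}$. With $\eta(t)=e^t-1-t$, we obtain
\begin{equation}\label{Ieta}
I(s)\ge\Tr(\mu s)+\sum_{s_i\ne s_j}|Y_{ij}|^2\eta(s_i-s_j)+\gamma\sum_i\|\phi^*f_i\|^2\eta(s_i).
\end{equation}
If $s$ is elementary, then equality holds, and $\sum_{s_i\ne s_j}|Y_{ij}|^2<\infty$. In that case $\Tr(s[Y,Y^*])=\sum(s_i-s_j)|Y_{ij}|^2$, so
\begin{equation}\label{Ifin}
I(s)=\kappa\Tr s+\sum_{s_i\ne s_j}|Y_{ij}|^2(e^{s_i-s_j}-1)+\gamma\sum_{s_i\ne0}\|\phi^*f_i\|^2(e^{s_i}-1).
\end{equation}

\begin{lemma}\label{EL}
The point $s$ is critical for $I$ if and only if $\mu_s=0$.
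\end{lemma}

\begin{proof}
Write $g=e^{s/2}$ and $h=e^s$, and let dots denote variations. We claim that
\begin{equation}\label{dI}
\dot I=\Tr\big(\mu_s\,g^{-1}\dot h\,g^{-1}\big).
\end{equation}
Suppose first that $s=PsP$ and $\dot s=P\dot sP$, where $P$ projects onto finitely many standard basis vectors. The operator $\hat Y=Y-(1-P)Y(1-P)$ has finite rank, and (\ref{Ifin}) reads
\[
I(s)=\kappa\log\det h+\|g\hat Yg^{-1}\|_2^2+\gamma\|gP\phi\|_2^2+\text{constant}.
\]
Put $X=\dot gg^{-1}$, so that $X+X^*=g^{-1}\dot hg^{-1}$. Differentiation gives
\[
\dot I=\Tr\big((X+X^*)(\kappa+[Y_s,Y_s^*]+\gamma\phi_s\phi_s^*)\big),
\]
which is (\ref{dI}). Both sides of (\ref{dI}) are continuous in $(s,\dot s)$, so it holds in general by density. By (b), the exponential is a diffeomorphism of $H^1_{\rm sa}$ onto the positive invertible elements of $1+H^1$. Hence $g^{-1}\dot hg^{-1}$ ranges over all of $H^1_{\rm sa}$.
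\end{proof}

\begin{lemma}\label{min}
If the pair is stable, then $I$ attains its minimum.
\end{lemma}

\begin{proof}
If $s_n\to s$ weakly in $H^1_{\rm sa}$, then $e^{ts_n}\to e^{ts}$ strongly by (c). So the two operators in the integrand of (\ref{I}) converge weakly in $\Sp_2$. By Fatou's lemma, $I$ is weakly sequentially lower semicontinuous. Moreover, if $\|s\|_2\le R$, then
\begin{equation}\label{low}
I(s)\ge\Tr(\mu s)+\tfrac12e^{-2R}\big(\|Ds\|_2^2+\gamma\|s\phi\|_2^2\big).
\end{equation}
Since $I(0)=0$ and $\|\bD s\|_2=\|Ds\|_2$, it is enough to show that $\{I\le0\}$ is bounded in $\Sp_2$.

Suppose that $I(s_n)\le0$ and $\|s_n\|_2\to\infty$, and set $\sigma_n=s_n/\|s_n\|_2$. By convexity, $I(t\sigma_n)\le0$ for $0\le t\le\|s_n\|_2$. By (\ref{low}), a subsequence of $\sigma_n$ converges weakly in $H^1$ to some $\sigma$, and
\[
I(t\sigma)\le0\quad\text{for all }t\ge0 .
\]
If $\sigma=0$, then (\ref{low}) gives $\|\sigma_n\phi\|_2\to0$, while (c) gives $\|\sigma_nW\|_2\to0$. This contradicts $\|\sigma_n\phi\|_2^2=1-\Tr(\sigma_nW\sigma_n)$. So $\sigma\ne0$.

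For $\delta>0$, let $\sigma^\delta=\tau(\sigma)$, where $\tau(x)=(|x|-\delta)_+\operatorname{sgn}x$. This operator is elementary. The number $\tau(x)-\tau(x')$ lies between $0$ and $x-x'$, and $\eta$ is monotone on each half-line. So (\ref{Ieta}), used in an eigenbasis of $\sigma$, gives
\[
I(t\sigma^\delta)\le I(t\sigma)+t\Tr\big(\mu(\sigma^\delta-\sigma)\big)\le t\,\|\mu\|_2\|\sigma^\delta-\sigma\|_2 .
\]
Compare this with (\ref{Ifin}) as $t\to\infty$. No exponentially growing term can occur. Therefore
\begin{equation}\label{destab}
Y_{ij}=0\ \text{ if }\sigma^\delta_i>\sigma^\delta_j,\qquad\phi^*f_i=0\ \text{ if }\sigma_i^\delta>0,\qquad\kappa\Tr\sigma^\delta\le\|\mu\|_2\|\sigma^\delta-\sigma\|_2 .
\end{equation}
If $\sigma$ has a negative eigenvalue, the first relation, for small $\delta$, shows that its lowest eigenspace is $Y$-invariant. So $Y$ has an eigenvector. If $\sigma$ has a positive eigenvalue, the second relation shows that $\phi$ is not onto.

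Stability thus gives $\sigma\ge0$ when $\kappa\ge0$, and $\sigma\le0$ when $\kappa\le0$. As $\sigma\ne0$, we must have $\kappa\ne0$ and $\kappa\Tr\sigma^\delta=|\kappa|\,\|\sigma^\delta\|_1$. Letting $\delta\to0$ in the third relation of (\ref{destab}) yields $\sigma=0$, a contradiction.
\end{proof}

\begin{lemma}\label{uniq}
A holomorphic pair $(Y',\phi')$ similar to $(Y,\phi)$ is gauge equivalent to $(Y_s,\phi_s)$ for some $s\in H^1_{\rm sa}$. Similar vortices are gauge equivalent.
\end{lemma}

\begin{proof}
Let $g$ be the similarity, so that $Dg=0$. Let $P$ be the projection onto $\ker\phi^*$. Since $1=\phi\phi^++P$, we have on $\cD$
\[
\bD g=(\bD\phi'-g\bD\phi)\phi^++(\bD g)P .
\]
The last term has finite rank, so $g\in\cA$. Also, $1-gg^*=W'-gWg^*\in\Sp_2$. Hence $s=\log(g^*g)\in H^1_{\rm sa}$, and the unitary $ge^{-s/2}$ carries $(Y_s,\phi_s)$ to $(Y',\phi')$.

If both pairs are vortices, the convex function $I(ts)$ is stationary at $t=0$ and $t=1$, by Lemma \ref{EL}. Its second derivative then vanishes, so $Ds=0$ and $s\phi=0$. Thus $(Y_s,\phi_s)=(Y,\phi)$.
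\end{proof}

Now let $r\ne0$. A vortex satisfying (\ref{bc}) is stable by Lemma \ref{nec}. By Lemma \ref{normal}, it is similar to the model of a triple which is unique up to equivalence. This triple is admissible, by (\ref{oc}) if $\ep=1$ and by construction if $\ep=-1$. Conversely, the model of an admissible triple is stable. It is similar to a vortex by Lemmas \ref{EL} and \ref{min}, and this vortex is unique up to gauge equivalence by Lemma \ref{uniq}. We show in \S6 that its energy is the size of the triple. This gives the bijection in Theorem \ref{th1}(iii). It remains to check continuity in both directions.

Since $[y,\phi]=-A\phi$, the operators $\phi$ and $\phi^*$ depend continuously on the vortex also as operators on $\cD$ with the graph norm. The same then holds for $\phi_1^+$ and for the Riesz projection onto the space $V$ in the proof of Lemma \ref{normal}. The remaining steps of that proof are explicit. So the triple, written in a local frame of $V$, depends continuously on the vortex.

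For the inverse map, fix an admissible triple, and let $g_0=e^{s_0/2}$ carry its model to a vortex. Apply $g_0$ to the models of nearby triples, choosing the unitary $U$ in (\ref{m-}) smoothly in $1+H^1$. The resulting pairs vary smoothly, with the variations of $Y$ and $W$ in $\Sp_2$ and those of $\phi$ in norm. So $\mu_s\in(H^1_{\rm sa})'$ is a smooth function of $s$ and the triple. At the given vortex, its derivative in $s$ is the Hessian of $I$, namely
\[
\|Ds\|_2^2+\gamma\|s\phi\|_2^2=\|Ds\|_2^2+\gamma\|s\|_2^2-\gamma\Tr(sWs).
\]
By (c), this is a compact perturbation of a coercive form. If it vanished at some $s\ne0$, an eigenspace of $s$ would be finite dimensional, $Y$-invariant, and contained in $\ker\phi^*$, contrary to stability. So the Hessian is invertible. The implicit function theorem now gives vortices depending smoothly on the triple.

\section{Proof of the operator bounds and quantization}

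For any finite-energy configuration, put $\omega=D\phi$ and $\nu=\bD\phi$. Expanding the commutators gives the identity of forms
\begin{equation}\label{comm}
D\nu-\bD\omega=B\phi .
\end{equation}
Completing the square in (\ref{E}), we have
\begin{equation}\label{Bog}
E=\frac1{2\gamma}\|B-\gamma W\|_2^2+2\|\omega\|_2^2+q,\qquad q=\Tr(BW)+\|\nu\|_2^2-\|\omega\|_2^2 .
\end{equation}

\begin{lemma}\label{charge}
If $Y'-Y\in\Sp_2$ and $B'=\ep-[Y'^*,Y']\in\Sp_1$, then $q=\Tr B'$.
\end{lemma}

\begin{proof}
By (\ref{comm}), we have $\phi^*B\phi=\nu^*\nu-\omega^*\omega+D(\phi^*\nu)-\bD(\phi^*\omega)$. Take the trace against $\chi_n$. The last two terms tend to zero by (a). Hence $\Tr(BX_n)\to q$, where
\[
X_n=W+\phi\chi_n\phi^*=1-\phi(1-\chi_n)\phi^*\in H^1 .
\]
We have $X_n\to1$ strongly, and $DX_n,\bD X_n\to0$ weakly in $\Sp_2$. So (\ref{Ba}) gives $\Tr B'=q-\Tr[a^*,a]=q$.
\end{proof}

Let $S$ be a Fredholm partial isometry of $\F^N$ whose commutators with $y$ and $y^*$ are bounded. The projections $P=1-SS^*$ and $\Pi=1-S^*S$ are elementary. For $Y'=SyS^*$, we find $B'=\ep P+S(y^*\Pi y-y\Pi y^*)S^*$. This operator has finite rank, and
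\begin{equation}\label{BS}
\Tr B'=\ep\rank P+\|y^*\Pi\|_2^2-\|y\Pi\|_2^2=-\ep\ind S .
\end{equation}
Now consider any vortex, with $r=0$ allowed. By Lemma \ref{infinity} we may assume (\ref{bc}). By Lemmas \ref{normal} and \ref{nec}, the vortex is similar to a model, of size $k$ say. By Lemma \ref{uniq}, in a suitable gauge we have $Y-SyS^*\in\Sp_2$, where $S$ is the partial isometry of the model. Since $\ind S=-\ep k$, we conclude that $E=q=k$.

The bounds on $\phi$ come from a maximum principle. Let $s\in H^1_{\rm sa}$, let $\Xi$ be either $D\bD s$ or $\bD Ds$, and assume that $\Xi$ is bounded. If $f\in\cD$ and $sf=\lambda f$, then $(Ds)f=(\lambda-s)Yf$ and $(\bD s)f=(\lambda-s)Y^*f$. Hence
\begin{equation}\label{point}
\la\Xi f,f\ra=\la(\lambda-s)Yf,Yf\ra+\la(\lambda-s)Y^*f,Y^*f\ra .
\end{equation}
Let $P$ be the spectral projection of $s$ for $(\delta,\infty)$ or for $(-\infty,-\delta)$, with $\delta>0$. Summing (\ref{point}) over an eigenbasis of $\ran P$ gives
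\begin{equation}\label{max}
\Tr(P\Xi)=\sum_{f_i\in\ran P}\ \sum_{f_j\perp\ran P}(s_i-s_j)\big(|Y_{ij}|^2+|Y_{ji}|^2\big).
\end{equation}
This is nonnegative in the first case and nonpositive in the second. It vanishes only if $\ran P$ reduces $Y$.

For a vortex, $\bD W=-\nu\phi^*$, and $D\nu=\gamma W\phi$ by (\ref{comm}). So
\[
D\bD W=\nu\nu^*-\gamma W(1-W).
\]
Apply (\ref{max}) with $s=W$. The interval $(-\infty,-\delta)$ gives $0\ge\gamma\delta\rank P$. Hence $W\ge0$, that is, $\phi\phi^*\le1$. The interval $(\delta,\infty)$ gives $\gamma\Tr(PW(1-W))\le\|\nu\|_2^2$. Letting $\delta\to0$ and using $W\in\Sp_2$, we get $W\in\Sp_1$. Lemma \ref{charge} with $Y'=Y$ now gives $\gamma\Tr W=\Tr B=k$. This proves Theorem \ref{th1}(ii).

\section{Degenerate cases: the critical value and the fluxons}

We first finish Theorem \ref{th1}(iii) by treating $r=0$, that is, $\ep=\gamma=1$ and $\kappa=0$.

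Take a vortex satisfying (\ref{bc}). By (\ref{slope}), the space $\ker\phi^*$ reduces $Y$ and contains every eigenvector of $Y$. On this space the equation $\mu=0$ says that $Y$ is normal. Transfer the decomposition $\F^N=\ker\phi^*\oplus\ran\phi$ to the model (\ref{m+}). The first summand is spanned by eigenvectors. So it becomes $V_0\oplus0$, where $\psi V_0=0$ and $T$ is diagonalizable on $V_0$. The second becomes $V_1\oplus\F^N$, where $V_1=\sum_j\ran T^j\tp$, and it contains no eigenvector. Thus $\C^k=V_0\oplus V_1$, and the triple is admissible.

Conversely, take an admissible triple. The model of its observable and controllable summand is stable, so it is similar to a vortex. Add fluxons at the eigenvalues of $T_0$. On the added space $B=W=1$, so the result is again a vortex. It is similar to the model of the whole triple. Uniqueness follows from Lemmas \ref{normal} and \ref{uniq}. The proof of Theorem \ref{th1} is complete.

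\medskip
We now prove Theorem \ref{th2}. If $M=0$ and $k\ge1$, there is no controllable triple, while admissible triples exist for $r\ge0$. This gives (i).

The positions of a vortex are the eigenvalues of $T$. If $N=1$ and $r>0$, the functionals $\psi,\psi T,\dots,\psi T^{k-1}$ form a basis, in which $T$ is a companion matrix. So the equivalence classes correspond to the monic polynomials of degree $k$. If $r=0$, they correspond to diagonal matrices up to permutation. This gives (ii).

For (iii), we have $\ep=1$ and $\gamma>1$. By Lemma \ref{polar}, $\phi$ is Fredholm, and its polar part $S$ satisfies $Y-SyS^*=YP+(DS)S^*\in\Sp_2$. So $q=-\ind\phi=k$, by Lemma \ref{charge} and (\ref{BS}). Let $E_1$ be the energy (\ref{E}) of the same configuration with $\gamma$ replaced by $1$. Then
\[
E=\frac1\gamma E_1+\Big(1-\frac1\gamma\Big)\big(\|\omega\|_2^2+\|\nu\|_2^2\big)+\frac12\Big(\gamma-\frac1\gamma\Big)\|W\|_2^2 .
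\]
Here $E_1\ge k$ by (\ref{Bog}), and $\|W\|_2^2\ge\dim\ker\phi^*\ge k$. This proves (\ref{flux}). Equality forces $E_1=k$, so the configuration is a vortex for $\gamma=1$. By the classification above, it is then the vacuum with $k$ fluxons added. For such a configuration, $\omega=\nu=0$ and $B=W$ is a projection of rank $k$, so equality does hold.

\section{Proof of Theorem 2.3}

Taubes \cite{T2} combines a maximum principle with the identity that comes from rescaling the plane. Rescaling changes $\theta$, so that identity is not available here. Its replacement, (\ref{vir}) below, has an extra factor $1-B$, and this factor accounts for the threshold $\gamma=1$.

Let $\ep=1$. The Euler--Lagrange equations of (\ref{E}) are
\[
\bD\omega+D\nu=\gamma W\phi,\qquad DB=\gamma(\omega\phi^*+\phi\nu^*).
\]
Put $b_\pm=\gamma W\pm B$. In view of (\ref{comm}) and $DW=\phi\nu^*-\omega\phi^*$, these equations are equivalent to either of the systems
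\begin{align}
2D\nu&=b_+\phi,& Db_+&=2\gamma\phi\nu^*,\label{s+}\\
2\bD\omega&=b_-\phi,& Db_-&=-2\gamma\omega\phi^*.\label{s-}
\end{align}
In particular, $b_\pm\in H^1_{\rm sa}$, and
\begin{equation}\label{bpm}
D\bD b_+=2\gamma\nu\nu^*-\gamma b_+\phi\phi^*,\qquad\bD Db_-=2\gamma\omega\omega^*-\gamma b_-\phi\phi^* .
\end{equation}

\emph{Step 1. Positivity.} Apply (\ref{max}) to (\ref{bpm}) with the intervals $(-\infty,-\delta)$. We find that each eigenspace of $b_\pm$ with negative eigenvalue reduces $Y$ and lies in $\ker\phi^*$. On such a space $W=1$, so $B$ is a scalar. As $[Y^*,Y]$ has trace zero there, $B=1$ and $Y$ is normal. The eigenvalue is thus $\gamma\pm1$.

It follows that $b_+\ge0$, and that the negative spectral subspace $\cH_0$ of $b_-$ is finite dimensional and has the properties stated in (i).

\medskip
\emph{Step 2. A trace identity.} From (\ref{s+}) and (\ref{s-}), we obtain
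\[
\bD(b_+b_-)=2\gamma(b_+\phi\omega^*-\nu\phi^*b_-)=4\gamma D(\nu\omega^*).
\]
This operator is of trace class, and so are $b_+b_-$ and $\nu\omega^*$. By (\ref{trace0}),
\begin{equation}\label{test}
\Tr(b_+b_-\bD X)=4\gamma\Tr(\nu\omega^*DX)
\end{equation}
whenever $X$, $DX$, and $\bD X$ are bounded.

Let $R=(1+tY^*Y)^{-1}$, $R'=(1+tYY^*)^{-1}$, and $X=YR$, with $t>0$. We have $Y^*Y=YY^*+1-B$, and $X=R'Y$ on $\cD$. So the resolvent identity gives
\[
\bD X=t^{-1}(R'-R)=R'(1-B)R,\qquad DX=Y(R'-R)Y=tX(1-B)X .
\]
As $t\to0$, the contractions $R$, $R'$, and $\sqrt t\,X$ tend strongly to $1$, $1$, and $0$. So (\ref{test}) yields
\begin{equation}\label{vir}
\Tr\big(b_+b_-(1-B)\big)=0 .
\end{equation}
The space $\cH_0$ contributes nothing to this trace. On $\cH_0^\perp$ we have $b_\pm\ge0$ and $b_+\le2\gamma W\le2\gamma$. Since $1-B=1-\frac12b_++\frac12b_-$, the identity (\ref{vir}) becomes
\[
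\Tr\big((b_+-\tfrac12b_+^2)b_-\big)+\tfrac12\Tr(b_-b_+b_-)=0\quad\text{on }\cH_0^\perp .
\]
Assume now that $\gamma\le1$. Then both terms are nonnegative, so $b_+b_-=0$ on $\cH_0^\perp$.

\medskip
\emph{Step 3. Splitting.} Write $s=b_+$. By Step 2, $s$ commutes with $b_-$, hence with $\phi\phi^*$. So (\ref{bpm}) gives $D\bD s\ge-cs$ with $c=\gamma\|\phi\|^2$. For $\lambda>0$, let $R=(s+\lambda)^{-1}$. Then
\[
D\bD R=-R(D\bD s)R-R(Ds)R(Ds)^*R-R(Ds)^*R(Ds)R .
\]
We have $RsR\le R$ and $\lambda(DR)^*DR\le R(Ds)^*R(Ds)R$. So the contraction $Q_\lambda=\lambda R$ satisfies
\[
\|(DQ_\lambda)\xi\|^2\le c\|\xi\|^2-\la(D\bD Q_\lambda)\xi,\xi\ra .
\]
Take $\xi$ in the common domain of $Y^*Y$ and $YY^*$, which is a core for $Y$. Expanding the double commutator shows that the right side is bounded independently of $\lambda$. Hence $YQ_\lambda\xi$ is bounded. As $\lambda\to0$, the operators $Q_\lambda$ tend strongly to the projection $Q$ onto $\ker s$. Since $Y$ is closed, $f=Q\xi\in\cD$.

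Now (\ref{point}) and (\ref{bpm}) give
\[
2\gamma\|\nu^*f\|^2=-\la sYf,Yf\ra-\la sY^*f,Y^*f\ra .
\]
So $\nu^*f=0$ and $Yf,Y^*f\in\ker s$. For $\xi,\xi'$ in the core, it follows that
\[
\la YQ\xi,\xi'\ra=\la YQ\xi,Q\xi'\ra=\la\xi,Y^*Q\xi'\ra=\la QY\xi,\xi'\ra .
\]
Thus $DQ=0$ and $Q\nu=0$, and (\ref{AV}) holds on $\cH_-=\ker b_+$.

The space $\cH_+=(\cH_0\oplus\cH_-)^\perp$ also reduces $Y$, and $b_-=0$ on it by Step 2. Compressing the second equation of (\ref{bpm}) to $\cH_+$ shows that the $\cH_+$-component of $\omega$ vanishes. So (\ref{V}) holds there. All three spaces reduce $W=(b_++b_-)/2\gamma$, and (i) is proved.

\medskip
\emph{Step 4. The Abelian case.} Let $N=1$. The indices of $Y$ on $\cH_+$ and $\cH_-$ add up to $-1$. By Lemma \ref{index}, one of these spaces has finite dimension $d$. On that space $\Tr B=d$ and $0\le W\le1$.

If it is $\cH_-$, then $d=-\gamma\Tr W$, so $d=0$. If it is $\cH_+$, then $d=\gamma\Tr W\le\gamma d$. So either $d=0$, or $\gamma=1$ and $B=W=1$ on $\cH_+$. In the latter case $\cH_+$ consists of fluxons, and we include it in $\cH_0$. Identifying $\cH_0^\perp$ with $\F$ by a coisometry $S_m^*U$ as in \S4, where $m=\dim\cH_0$, we obtain (ii).

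\medskip
\emph{Step 5. Sharpness.} Let $\gamma>1$, $N=1$, and $M=0$. By Theorem \ref{th2}(ii), there is an antivortex $(Y_-,\phi_-)$ with two positions at the origin. Then $\ker\phi_-$ is spanned by $e_0$ and $e_1$. On $\C\oplus\F$, define
\[
Y=0\oplus Y_-,\qquad\phi u=(c\,u(0),\ \phi_-u),\qquad c=\sqrt{1-1/\gamma}.
\]
This configuration has finite energy, with $b_+=2\oplus0$ and $\nu u=(-c\,u'(0),0)$. Therefore
\[
2(D\nu)u=-2\nu(zu)=(2c\,u(0),0)=b_+\phi u .
\]
Also $Db_+=0$, and $\phi\nu^*=0$ because $\phi e_1=0$. So (\ref{s+}) holds, and $(Y,\phi)$ is a critical point. But $\nu\ne0$ and $\omega e_1=-(0,\sqrt2\,\phi_-e_2)\ne0$. For a vortex or an antivortex with fluxons added, one of $\omega$ and $\nu$ vanishes. This proves (iii).

\begin{thebibliography}{99}
\small

\bibitem{B} D. Bak, Exact multi-vortex solutions in noncommutative Abelian-Higgs theory, \emph{Phys. Lett. B} \textbf{495} (2000), 251--255.

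\bibitem{BLP} D. Bak, K. Lee, and J.-H. Park, Noncommutative vortex solitons, \emph{Phys. Rev. D} \textbf{63} (2001), 125010.

\bibitem{BC} C. A. Berger and L. A. Coburn, Heat flow and Berezin--Toeplitz estimates, \emph{Amer. J. Math.} \textbf{116} (1994), 563--590.

\bibitem{Do} S. K. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles, \emph{Proc. London Math. Soc.} \textbf{50} (1985), 1--26.

\bibitem{DN} M. R. Douglas and N. A. Nekrasov, Noncommutative field theory, \emph{Rev. Mod. Phys.} \textbf{73} (2001), 977--1029.

\bibitem{Eto} M. Eto, J. Evslin, K. Konishi, G. Marmorini, M. Nitta, K. Ohashi, W. Vinci, and N. Yokoi, On the moduli space of semilocal strings and lumps, \emph{Phys. Rev. D} \textbf{76} (2007), 105002.

\bibitem{HT} A. Hanany and D. Tong, Vortices, instantons and branes, \emph{JHEP} \textbf{07} (2003), 037.

\bibitem{HKL} J. A. Harvey, P. Kraus, and F. Larsen, Exact noncommutative solitons, \emph{JHEP} \textbf{12} (2000), 024.

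\bibitem{JMW} D. P. Jatkar, G. Mandal, and S. R. Wadia, Nielsen--Olesen vortices in noncommutative Abelian Higgs model, \emph{JHEP} \textbf{09} (2000), 018.

\bibitem{K} A. D. King, Moduli of representations of finite dimensional algebras, \emph{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.

\bibitem{LTY} C.-S. Lin, G. Tarantello, and Y. Yang, Solutions to the master equations governing fractional vortices, \emph{J. Differential Equations} \textbf{254} (2013), 1437--1463.

\bibitem{LMS} G. S. Lozano, E. F. Moreno, and F. A. Schaposnik, Nielsen--Olesen vortices in noncommutative space, \emph{Phys. Lett. B} \textbf{504} (2001), 117--121.

\bibitem{MS} Y. Maeda and A. Sako, Are vortex numbers preserved?, \emph{J. Geom. Phys.} \textbf{58} (2008), 967--978.

\bibitem{McS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., Providence, 2012.

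\bibitem{P} A. P. Polychronakos, Flux tube solutions in noncommutative gauge theories, \emph{Phys. Lett. B} \textbf{495} (2000), 407--412.

\bibitem{Si} C. T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math. Soc.} \textbf{1} (1988), 867--918.

\bibitem{T1} C. H. Taubes, Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations, \emph{Commun. Math. Phys.} \textbf{72} (1980), 277--292.

\bibitem{T2} C. H. Taubes, On the equivalence of the first and second order equations for gauge theories, \emph{Commun. Math. Phys.} \textbf{75} (1980), 207--227.

\bibitem{Tong} D. Tong, The moduli space of noncommutative vortices, \emph{J. Math. Phys.} \textbf{44} (2003), 3509--3516.

\bibitem{TASI} D. Tong, TASI lectures on solitons, arXiv:hep-th/0509216.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), S257--S293.

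\end{thebibliography}
\end{document}
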